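\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Edg}{\mathit{Edg}}
\newcommand{\cpre}{\mathit{CPre}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\at}{\mathit{at}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\code}{\mathit{code}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{Undecidability of Switching Controller Synthesis for
Initialized Rectangular Hybrid Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study safety control for initialized rectangular hybrid automata, a class
whose synthesis problem has been regarded as decidable since 1999. We prove
that the problem is undecidable when the controller can read the state. It is
enough to add to a timed game one clock with an arbitrarily small drift, even
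if the controller only chooses between two transitions at prescribed instants.
We then find the exact boundary: in the presence of clocks, a set of compact
rate intervals admits a synthesis algorithm if and only if each interval is a
point or has $0$ as an endpoint, and in that case the standard fixpoint
procedure terminates. Finally, with instantaneous choices and resets to
intervals, undecidability holds with two variables, which is optimal.
\end{abstract}

\section{Introduction}

A hybrid automaton describes a physical process together with the digital
device that governs it. A finite set of locations represents the modes of the
device, and real variables represent the process. In a Linear Hybrid Automaton
(LHA), the derivative of the variables ranges over a polyhedron. In a
\emph{rectangular} automaton, each variable has its own interval of admissible
rates and is compared only with constants. The standard example is a drifting
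clock, whose rate lies in $[1-\varepsilon,1+\varepsilon]$.

Reachability is undecidable for LHAs. It is decidable for rectangular automata
that are \emph{initialized}, meaning that a variable is reset whenever its rate
interval changes~\cite{PV94,HKPV98}. Several slight extensions of this class
are undecidable, so it is commonly taken as the limit of exact verification.

In the \emph{safety control problem}, some transitions belong to a controller,
which observes the state and must keep it in a given set. The other transitions
and the continuous evolution belong to an adversarial environment. Benerecetti,
Faella and Minopoli~\cite{BFM}, correcting earlier work of
Wong-Toi~\cite{WongToi}, gave an exact fixpoint procedure for this problem on
LHAs. Each iteration of their procedure terminates, but the sequence of
iterations need not. The basic question is therefore for which plants synthesis
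can be carried out by an algorithm. The accepted answer, due to Henzinger,
Horowitz and Majumdar~\cite{HHM99}, is that the limit is the same as for
verification: initialized rectangular games are decidable.

We show that this is not so, and we determine the correct limit. Call a rate
interval $[\alpha,\beta]$ \emph{tame} if $\alpha=\beta$ or $\alpha\beta=0$. Our
results are the following.
\begin{itemize}
\item For every interval that is not tame, safety control is undecidable with
six clocks and one variable having that rate interval
(Theorem~\ref{thm:drift}). All resets are to zero, and the controller never
chooses when to act. On the same automata, model checking a fixed formula of
existential CTL is undecidable (Corollary~\ref{cor:ctl}).
\item If all intervals are tame, the fixpoint procedure terminates
(Theorem~\ref{thm:tame}). Hence, among classes defined by their rate intervals,
it solves every class that any algorithm can solve (Theorem~\ref{thm:main}).
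\item Turn-based games are undecidable with two variables in total
(Theorem~\ref{thm:two}).
\end{itemize}
Verification and synthesis differ for a simple reason. Along one run, it is
enough to know the interval of values that a drifting variable may have. In a
game, the environment must commit to one value \emph{before} the controller
decides how that value will be tested. A value that passes two different tests
witnesses a linear inequality among the other clocks.

\paragraph*{Related work.}
Timed games were solved by Maler, Pnueli and Sifakis~\cite{MPS95}, using the
regions of Alur and Dill~\cite{AD94}. Our termination proof extends that
argument. Control of rectangular automata in discrete time, at a given sampling
rate, is decidable~\cite{HK99}, and our results do not affect it. Cassez,
Henzinger and Raskin~\cite{CHR02} distinguish dense-time problems in which the
switching conditions are given, as in~\cite{HHM99}, from those in which they
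must be synthesized.\footnote{As we recall it, their overview lists the first
variant as decidable for initialized rectangular automata and the second as
undecidable. We claim no novelty for the latter statement.} Our undecidability
results concern the first, weaker kind of controller.

The closest precedent for the commitment phenomenon is due to Henzinger and
Kopke~\cite{HK96}. They showed that simulation equivalence can have infinite
index on rectangular automata with three variables, in contrast with the finite
quotients obtained for two variables in~\cite{HHK95}. An infinite quotient does
not by itself imply undecidability.

We borrow three techniques. Values are stored in clocks that wrap around, as
in~\cite{HKPV98}. One player guesses and the other may challenge, as in the
undecidability proofs for weighted timed games~\cite{BBR05,GOVW25}, which
however rely on a cost variable that is not initialized. In the two-variable
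proof, we edit the digits of a number by adding a set and intersecting with
another, an idea that Je\.z and Okhotin used for sets of integers~\cite{JO10}.

Section~\ref{sec:defs} defines the model. Section~\ref{sec:safety} proves the
results and compares them with~\cite{HHM99}.
Section~\ref{sec:conclusions} concludes.

\section{Rectangular Hybrid Automata}\label{sec:defs}

All constants are rational. A \emph{box} over a set $X$ of variables is a
product of intervals, one for each variable. A \emph{rectangular game}
$H=(\Loc,X,\Edg_c,\Edg_u,\Flow,\Inv,s_0)$ has the following components.
\begin{itemize}
\item Finite sets $\Loc$ of \emph{locations} and $X$ of real \emph{variables}.
\item A nonempty compact \emph{rate interval} $\Flow(l,x)$ for each location
$l$ and variable $x$. A variable with rate interval $\{1\}$ is a \emph{clock}.
\item A bounded box $\Inv(l)$ for each location, its \emph{invariant}. A
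\emph{state} is a pair $\pair{l,v}$ with $v\in\Inv(l)$, and $s_0$ is the
initial state.
\item Finite sets $\Edg_c$ and $\Edg_u$ of \emph{controllable} and
\emph{uncontrollable transitions}. A transition has a source, a target, a box
called its \emph{guard}, and a set of \emph{reset} variables, each with an
interval of new values. For controllable transitions these intervals are
points.
\end{itemize}
Throughout the paper, games are \emph{initialized}: a transition from $l$ to
$l'$ resets every variable $x$ with $\Flow(l,x)\neq\Flow(l',x)$.

\subsection{Semantics}

A \emph{trajectory} from $\pair{l,v}$ is a continuous piecewise linear function
$f:[0,\delta]\to\Inv(l)$, with $\delta\geq0$ and $f(0)=v$, such that the slopes
of each component $f_x$ lie in $\Flow(l,x)$. A \emph{discrete step} follows a
transition whose guard holds. It gives each reset variable a value in the
prescribed interval, keeps the other variables, and must end in a state.

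\paragraph{Runs and strategies.}
The game is played in rounds. The environment announces a trajectory $f$ of
duration $\delta$ from the current state, optionally followed by an
uncontrollable step. The controller either lets this happen, or interrupts $f$
at some time $t<\delta$ with a controllable step from $f(t)$. A
\emph{strategy} prescribes the choices of a player as a function of the
history.

\paragraph{Safety control problem.}
Given $H$ and a set $T$ of states, which is a finite union of boxes in each
location, the problem asks whether the controller has a strategy that keeps all
visited states in $T$. Let $\cpre(A)$ be the set of states from which the
controller can keep all states visited during one round in $A$. The
\emph{fixpoint procedure} computes
\[
W_0=T,\qquad W_{k+1}=T\cap\cpre(W_k),
\]
and stops when $W_{k+1}=W_k$. In that case $W_k$ is the winning region of the
controller. We use the following result of~\cite{BFM}: if $A$ is a finite union
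of convex polyhedra in each location, then so is $\cpre(A)$, and it can be
computed.\footnote{The report~\cite{BFM} starts from differentiable
trajectories, but its algorithm works with finite sequences of straight
segments, as we do.}

\paragraph{Turn-based games.}
Our negative results need only a very weak controller. A \emph{turn-based game}
has three kinds of locations. In a \emph{plant location}, all outgoing
transitions are uncontrollable. In a \emph{choice location}, time does not pass,
and the controller must take one of two unguarded transitions. Finally, there
is one unsafe location $\bad$.

Such a game is easily expressed in the model above. Suppose that each choice
location is entered with some clock equal to a known constant. Then we may let
time pass there, and declare unsafe the states in which that clock has another
value. If there is no such clock, we add one and reset it on entry.

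In all our reductions, the winning strategies of the environment use one
straight segment between consecutive transitions. Those of the controller are
memoryless, and win against all Lipschitz trajectories with admissible rates.
So the reductions do not depend on the class of trajectories, on the memory of
the controller, or on how simultaneous moves are resolved.

\paragraph{Zenoness and well-formedness.}
We omit invariants when describing turn-based games. The winning strategies of
the environment will keep all variables bounded, so a large enough box can serve
as the invariant everywhere. From each face of this box, an uncontrollable
transition resets all variables and leads to a safe sink location. This makes
the games non-blocking and does not change the winner. In all our games, a run
with infinitely many discrete steps takes infinite time. Hence they are
well-formed in the sense of~\cite{BFM}.

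\begin{example}\label{ex:commit}
Let $x=1-a$ and $y=1-b$ be clocks, with $a,b\in[0,1]$, and let $z$ have rate
interval $[1,2]$. The environment resets $z$ to a value $2-w\in[0,2]$ and enters
a choice location. After the first choice, $\bad$ is reached under the guard
$x=1\wedge z\geq2$. After the second, it is reached under the guard
$y=1\wedge z\leq2$. The first guard can be met iff $w\leq2a$, and the second iff
$w\geq b$. Each branch alone is always feasible for a suitable $w$. Yet the
environment wins iff $b\leq2a$.
\end{example}

\section{Safety Control}\label{sec:safety}

The main result is the following classification.

\begin{theorem}\label{thm:main}
Let $\mathcal I$ be a set of rate intervals that contains $\{1\}$. For the class
of rectangular games whose rate intervals belong to $\mathcal I$, the following
are equivalent:
\begin{enumerate}
\item[(a)] the safety control problem is decidable;
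\item[(b)] the fixpoint procedure terminates on every instance;
\item[(c)] every interval in $\mathcal I$ is tame.
\end{enumerate}
\end{theorem}

Since each iterate is computable, (b) implies (a). Section~\ref{sec:drift} shows
that (a) implies (c), and Section~\ref{sec:tame} that (c) implies (b).

Our reductions start from \emph{two-counter machines}. These have finitely many
control states and two counters $c_1,c_2\in\mathbb N$, initially zero. A
transition increments a counter, decrements a positive counter, or checks that a
counter is zero. It is undecidable whether the halting state is
reachable~\cite{Minsky}.

\subsection{Games with One Drifting Variable}\label{sec:drift}

\begin{theorem}\label{thm:drift}
Fix rationals $\alpha<\beta$ with $\alpha\beta\neq0$. Safety control is
undecidable for turn-based games with six clocks and one variable $z$ whose rate
interval is $[\alpha,\beta]$ in every location. This holds even if all guards
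are closed, all resets are to $0$, and each choice location is entered with a
clock equal to a known constant.
\end{theorem}

Example~\ref{ex:commit} lets the controller check an inequality in one direction
only. We first show that this is enough to compute.

Fix a rational $\mu\in(0,1)$. An \emph{averaging machine} is a finite graph with
an initial and a final node. It has five registers $r_1,\dots,r_5$, which range
over $[-1,1]$ and are initially $0$. An \emph{operand} is a register or a
rational constant in $[-1,1]$. Each edge carries one of two instructions:
\begin{itemize}
\item \textbf{guess} $r_i$, which gives $r_i$ an arbitrary value in $[-1,1]$;
\item \textbf{assert} $u\geq(1-\mu)v+\mu w$, where $u,v,w$ are operands.
\end{itemize}
The machine \emph{accepts} if some execution reaches the final node with all its
assertions true.

\begin{lemma}\label{lem:avg}
For every rational $\mu\in(0,1)$, acceptance by averaging machines is
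undecidable.
\end{lemma}
\begin{proof}
We represent the counters of a two-counter machine by four natural numbers
$k_1,k_2,j_1,j_2$, initially zero, such that
\[
k_1-j_1=c_1,\qquad k_2-j_2=-c_1,\qquad k_1-j_2=c_2,\qquad k_2-j_1=-c_2 .
\]
The following table simulates each transition and preserves these equations. To
\emph{raise} a number is to add $1$ to it.
\[
\begin{array}{c|l|l|l}
 &\ \text{increment} &\ \text{decrement} &\ \text{zero test}\\ \hline
c_1\ &\ \text{raise }k_1,j_2\ &\ \text{raise }k_2,j_1;\ \text{check }k_1\geq j_1\
 &\ \text{check }k_2\geq j_2\\
c_2\ &\ \text{raise }k_1,j_1\ &\ \text{raise }k_2,j_2;\ \text{check }k_1\geq j_2\
 &\ \text{check }k_2\geq j_1
\end{array}
\]
Call the five registers $p_1,p_2,n_1,n_2,h$. The \emph{nominal values} of the
first four are
\[
p_a^*=(1-\mu)\mu^{k_a},\qquad n_b^*=-\mu^{j_b+1}\qquad(a,b\in\{1,2\}).
\]
Taking $v=w$, the averaging machine can assert $u\geq v$. It starts by guessing
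these four registers and asserting that each is at least its initial nominal
value. To raise the exponent of a register $r$, it executes
\[
\textbf{guess }h;\quad \textbf{assert }h\geq(1-\m\mu)\cdot0+\mu r;\quad
\textbf{guess }r;\quad \textbf{assert }r\geq h .
\]
To check $k_a\geq j_b$, it asserts $0\geq(1-\mu)n_b+\mu p_a$. On nominal values,
the right-hand side equals $\mu(1-\mu)(\mu^{k_a}-\mu^{j_b})$, so the assertion
holds iff $k_a\geq j_b$.

If the two-counter machine halts, guessing the nominal values gives an accepting
execution. Conversely, along an execution with true assertions, each of the four
registers is at least its nominal value after each simulated operation. The
right-hand side of a check is increasing in both registers. So every check that
succeeds also succeeds on nominal values, and an accepting execution describes a
halting computation. \qed
\end{proof}

We now turn an averaging machine into a game. Replacing $z$ by $-z$ if
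necessary, assume $\beta>0$. Define
\[
(\sigma,\mu)=
\begin{cases}
(+1,\ \alpha/\beta) & \text{if }\alpha>0,\\
(-1,\ |\alpha|/(\beta+|\alpha|)) & \text{if }\alpha<0.
\end{cases}
\]
For an operand $u$, let $\rho(u)\in[-1,1]$ be $\sigma$ times its value. The
clocks are $x_0,\dots,x_5$. A valuation \emph{encodes} the registers if
\begin{equation}\label{eq:enc}
x_0=z=0\qquad\text{and}\qquad x_i=12-2i-\rho(r_i)\quad(1\leq i\leq5).
\end{equation}
For a rational $k\geq1$ and an operand $u$, let $\at(k,u)$ be the guard
$x_i=12-2i+k$ if $u$ is $r_i$, and the guard $x_0=k+\rho(u)$ if $u$ is a
constant. Starting from~\eqref{eq:enc}, and as long as no clock is reset,
$\at(k,u)$ holds exactly at time $k+\rho(u)$.

Put $L=\max(|\alpha|,|\beta|)$, $K=6L/(\beta-\alpha)\geq3$ and
$M=K(\alpha+\beta)/2$. For operands $a,b,d$, the gadget $\Test(a,b,d)$ starts in
a plant location. Its only transition has guard $\at(K,b)$ and leads to a choice
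location. There, the controller selects one of two plant locations,
$\mathit{up}$ or $\mathit{down}$. Each has one transition, leading to $\bad$,
with the guard
\begin{align*}
\mathit{up}:&\quad \at(K+3,a)\ \wedge\ z\geq M+3\beta,\\
\mathit{down}:&\quad \at(K+3,d)\ \wedge\ z\leq M+3\alpha .
\end{align*}
The gadget resets no variable.

\begin{lemma}\label{lem:test}
From a valuation satisfying~\eqref{eq:enc}, the environment wins $\Test(a,b,d)$
if and only if
\begin{equation}\label{eq:test}
\beta\,\bigl(\rho(a)-\rho(b)\bigr)\ \geq\ \alpha\,\bigl(\rho(d)-\rho(b)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The choice location can only be entered at time $\tau=K+\rho(b)$. The value
$z_0$ of $z$ at that time can be any element of $[\alpha\tau,\beta\tau]$. Since
$\alpha K=M-3L$ and $\beta K=M+3L$, this interval contains $[M-2L,M+2L]$.

The transition from $\mathit{up}$ must be taken $3+\rho(a)-\rho(b)>0$ time units
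later. It is feasible iff it is feasible at rate $\beta$, that is, iff
\[
z_0\geq M-\beta\bigl(\rho(a)-\rho(b)\bigr).
\]
In the same way, using rate $\alpha$, the transition from $\mathit{down}$ is
feasible iff
\[
z_0\leq M-\alpha\bigl(\rho(d)-\rho(b)\bigr).
\]
If~\eqref{eq:test} holds, the value $z_0=M-\beta(\rho(a)-\rho(b))$ lies in
$[M-2L,M+2L]$ and satisfies both conditions. Otherwise no $z_0$ satisfies both,
and the controller selects a branch that is not feasible. \qed
\end{proof}

For $\alpha>0$, dividing~\eqref{eq:test} by $\beta$ gives
$a\geq(1-\mu)b+\mu d$. For $\alpha<0$, recalling that $\sigma=-1$ and dividing
by $\beta+|\alpha|$ gives $b\geq(1-\mu)a+\mu d$. In both cases, every assertion
has a gadget that the environment wins iff the assertion is true.

\paragraph{Proof of Theorem~\ref{thm:drift}.}
Each node $q$ of the averaging machine becomes a plant location $l_q$. The
initial state encodes zero registers at the initial node. The location of the
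final node has an unguarded transition to $\bad$.

An edge from $q$ to $q'$ becomes a chain of six uncontrollable transitions
starting at $l_q$. For $1\leq i\leq5$, the $i$-th transition resets $x_i$. Its
guard is $2i-1\leq x_0\leq2i+1$ if the instruction is \textbf{guess} $r_i$, and
$x_i=12$ otherwise. The sixth transition has guard $x_0=12$ and resets $x_0$ and
$z$.

Starting from~\eqref{eq:enc}, the guard $x_i=12$ holds exactly at time
$2i+\rho(r_i)$, which lies in $[2i-1,2i+1]$. So the chain can always be
traversed, in exactly $12$ time units. At its end~\eqref{eq:enc} holds again. A
guessed register has a new value chosen by the environment, and the other
registers are unchanged.

For a guess, the chain ends in $l_{q'}$. For an assertion, it ends in a choice
location $\mathit{ask}$. There the controller either accepts and moves to
$l_{q'}$, or challenges and enters the gadget of the assertion.

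If the machine accepts, the environment follows an accepting execution. Either
it reaches the final node, or it is challenged on a true assertion and wins by
Lemma~\ref{lem:test}. If the machine does not accept, the controller challenges
exactly the false assertions. It wins every gadget that is entered, and the
final node is never reached. Lemma~\ref{lem:avg} now gives undecidability. The
choice locations are entered with $x_0=0$ or under a guard $\at(K,b)$, as
required. \qed

\medskip
The strategy of the controller is defined by finitely many linear inequalities
on the current state. So the problem stays undecidable if one asks for a
memoryless polyhedral controller.

The construction also applies to verification. Regard the game as a transition
system whose steps are a trajectory followed by a discrete step. Guard the exits
of each choice location with the clock equation that holds on entry. Use as
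atomic propositions $\mathit{ask}$, $\mathit{up}$, $\mathit{down}$, $\bad$, and
$\mathit{final}$ for the location of the final node.

\begin{corollary}\label{cor:ctl}
For the initialized rectangular automata of Theorem~\ref{thm:drift}, it is
undecidable whether the initial state satisfies the fixed CTL formula
$\mathsf E\bigl[(\neg\mathit{ask}\vee\psi)\ \mathsf U\ \mathit{final}\bigr]$,
where
\[
\psi=\mathsf{EX}\,\mathsf{EX}\bigl(\mathsf{EX}(\mathit{up}\wedge\mathsf{EX}\,\bad)
\wedge\mathsf{EX}(\mathit{down}\wedge\mathsf{EX}\,\bad)\bigr).
\]
\end{corollary}
\begin{proof}
At a location $\mathit{ask}$, the formula $\psi$ says that the environment wins
the gadget, that is, that the assertion is true. So the whole formula holds iff
the averaging machine accepts. \qed
\end{proof}

\subsection{Termination for Tame Intervals}\label{sec:tame}

\begin{theorem}\label{thm:tame}
The fixpoint procedure terminates on every rectangular game whose rate intervals
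are tame.
\end{theorem}

We first normalize the game. In each location, divide each variable by the
nonzero endpoint of its rate interval, if there is one. Since the game is
initialized, this factor changes only when the variable is reset. We obtain an
isomorphic game in which, in each location, every variable is a clock, or is
\emph{lazy} (rate interval $[0,1]$), or is \emph{frozen} (rate interval
$\{0\}$). After scaling time and all variables by a common factor, the constants
in guards, resets, invariants and $T$ are integers.

The \emph{cells} of $\mathbb R$ are the sets $\{n\}$ and $(n,n+1)$, for
$n\in\mathbb Z$. A \emph{warp} is an increasing piecewise linear bijection
$\varphi$ of $\mathbb R$ with $\varphi(0)=0$ and $\varphi(u+1)=\varphi(u)+1$. A
warp maps each cell onto itself. Write $\pair{l,v}\preceq\pair{l,v'}$ if $v(x)$
and $v'(x)$ lie in the same cell for every $x$, and there is a warp $\varphi$
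such that
\[
v'(x)=\varphi(v(x))\ \text{ for all clocks }x,\qquad
v'(x)\geq\varphi(v(x))\ \text{ for all lazy }x .
\]
The next lemma shows that the environment can do from $v'$ whatever it can do
from $v$. The reason is that a lazy variable that is ahead can always wait.

\begin{lemma}\label{lem:warp}
Let $s=\pair{l,v}\preceq s'=\pair{l,v'}$.
\begin{enumerate}
\item The same transitions can be taken from $s$ and from $s'$. If a transition
leads from $s$ to $s_1$, it also leads from $s'$ to some $s_1'$ with
$s_1\preceq s_1'$.
\item For every trajectory $f$ from $s$, of duration $\delta$, there are an
increasing bijection $\theta:[0,\delta]\to[0,\delta']$ and a trajectory $f'$
from $s'$, of duration $\delta'$, such that
$\pair{l,f(t)}\preceq\pair{l,f'(\theta(t))}$ for all $t\in[0,\delta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ witness $s\preceq s'$. For the first claim, guards and invariants
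depend only on cells. If the step from $s$ gives a reset variable the value $u$,
let the step from $s'$ give it $\varphi(u)$. The other variables keep their kind,
so $\varphi$ witnesses $s_1\preceq s_1'$.

For the second claim, put $\theta(t)=-\varphi(-t)$ and
$\varphi_t(u)=\varphi(u-t)+\theta(t)$. Each $\varphi_t$ is a warp, and it will be
the witness at time $t$. Frozen variables stay constant in $f'$. For a clock $x$
we have
\[
f'_x(\theta(t))=v'(x)+\theta(t)=\varphi_t(v(x)+t)=\varphi_t(f_x(t)).
\]
For a lazy variable $x$, let $h(t)=\varphi_t(f_x(t))$ and define
\[
f'_x(\theta(t))=\max\Bigl(v'(x),\ \max_{0\leq t'\leq t}h(t')\Bigr).
\]
This function is piecewise linear and nondecreasing, starts at $v'(x)$, and is
at least $h(t)$. Since $f_x(t)-t$ is nonincreasing, so is
$h(t)-\theta(t)=\varphi(f_x(t)-t)$. Thus the slopes of $h\circ\theta^{-1}$ are
at most $1$, and those of $f'_x$ lie in $[0,1]$.

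Finally, $h(t')$ lies in the cell of $f_x(t')$, and $v'(x)$ in the cell of
$f_x(0)$. As $f_x$ is nondecreasing and the maximum is attained,
$f'_x(\theta(t))$ lies in the cell of $f_x(t)$. In particular, $f'$ stays in the
invariant. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:tame}.}
Call a set $A$ of states \emph{downward closed} if $s\preceq s'$ and $s'\in A$
imply $s\in A$. The set $T$ is downward closed, since it depends only on cells.
We claim that $\cpre$ preserves this property.

Let $A$ be downward closed, let $s\preceq s'$, and let $s\notin\cpre(A)$. Take an
announcement from $s$ against which every response visits a state outside $A$.
Transfer it to $s'$ by Lemma~\ref{lem:warp}. A response to the new announcement,
either no interruption or an interruption at time $\theta(t)$, corresponds to
the same response to the old one, at time $t$. Controllable steps are
deterministic. So each state visited under the old response is related by
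$\preceq$ to a state visited under the new one. The new response therefore
visits a state outside $A$, and $s'\notin\cpre(A)$.

Hence every $W_k$ is downward closed. Say that two states are in the same
\emph{region} if they have the same location, the same cells, and the same
ordering of fractional parts. Then a warp maps either valuation to the other, so
the states are related by $\preceq$ in both directions. Thus every $W_k$ is a
union of regions. Invariants are bounded, so there are finitely many regions,
and the decreasing sequence $(W_k)$ stabilizes. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Games with Two Variables}\label{sec:two}

With one variable, the constants of a game cut the real line into finitely many
points and open intervals. These form a bisimulation, so safety control is
decidable. The next case is already undecidable.

\begin{theorem}\label{thm:two}
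Safety control is undecidable for turn-based games with two variables, closed
guards, and rate intervals contained in $[1,7/5]$.
\end{theorem}

Unlike Theorem~\ref{thm:drift}, this result uses resets to compact intervals,
and rate intervals that change at resets. It also uses choice locations as a
primitive. Expressing them in the syntax of~\cite{BFM} costs one more clock.

With two variables, only one real number survives a reset, so we compute with
sets of numbers. For $A,B\subseteq[0,1]$ and a rational $\lambda>1$, define the
following subsets of $[0,1]$:
\begin{align*}
A\pm B&=\{a\pm b\mid a\in A,\ b\in B\}\cap[0,1],\\
D_\lambda(A)&=\{g\in[0,1]\mid a/\lambda\leq g\leq\lambda a
\text{ for some }a\in A\}.
\end{align*}
A \emph{system} is a finite set of rules on unknown subsets of $[0,1]$. Each rule
has one of the following forms, where $c\in[0,1]$ is rational:
\[
Z\supseteq\{c\},\quad Z\supseteq A\cap B,\quad Z\supseteq A+B,\quad
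Z\supseteq A-B,\quad Z\supseteq D_\lambda(A).
\]
Nested expressions abbreviate rules with auxiliary unknowns. A system has a
least solution, in which each unknown holds the numbers that have a finite
derivation from the rules.

\begin{lemma}\label{lem:system}
Given a system, an unknown $Z$ and a rational $g\in[0,1]$, one can construct a
turn-based game with two variables and closed guards that the environment wins
iff $g\in Z$ in the least solution. Its rate intervals are $\{1\}$ and the
intervals $[1,\lambda]$ such that $D_\lambda$ occurs in the system.
\end{lemma}
\begin{proof}
The variables $y,z$ are clocks unless stated otherwise. Each unknown $Z$ has a
plant location $l_Z$, and \emph{position} $(Z,g)$ is the state at $l_Z$ with
$y=1-g$ and $z=0$. The game also contains a mirror copy of all the locations and
transitions below, with $y$ and $z$ exchanged. Positions in either copy have the
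same meaning.

From $(Z,g)$, the environment waits for $y=1$ and resets $y$ to $0$. It then
waits for $z=1$ and resets $z$ to $0$, while selecting a rule for $Z$. This takes
one time unit, which excludes Zeno runs, and it restores $y=1-g$ and $z=0$. The
game continues according to the rule.
\begin{description}
\item[$Z\supseteq\{c\}$.] There is a transition to $\bad$ with guard
$y=1-c\wedge z=0$.
\item[$Z\supseteq A\cap B$.] The controller chooses between $(A,g)$ and $(B,g)$.
\item[$Z\supseteq A+B$.] The environment enters a choice location under the guard
$y\leq1$, hence after a delay $h\in[0,g]$ of its choice. The controller may reset
$z$ to $0$, giving $(A,g-h)$. Or it may reset $y$ to $0$. In that case the
environment waits for $z=1$ and resets $z$ to $0$, giving $(B,h)$.
\item[$Z\supseteq A-B$.] The environment waits for $y=1$, resets $y$ to $0$, and
later enters a choice location under the guard $z\leq1$. At that point $z=1-h$
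and $y=1-(g+h)$, for an $h\in[0,1-g]$ of its choice. The controller may reset $z$
to $0$, giving $(A,g+h)$. Or it may reset $y$ to $0$, giving $(B,h)$ in the other
copy.
\item[$Z\supseteq D_\lambda(A)$.] Under the guard $z=0$, the environment resets
$z$ to a value $\lambda-w\in[0,\lambda]$, and the rate interval of $z$ becomes
$[1,\lambda]$. The controller may now \emph{challenge}. This leads to a plant
location whose only transition, guarded by $y=1\wedge z=\lambda$, resets $z$ and
goes to $\bad$. The environment wins the challenge iff $g\leq w\leq\lambda g$.

Otherwise the controller resets $y$ to $0$. Under the guard $y=0$, the
environment then resets $y$ to a value $1-h\in[0,1]$. The controller may
challenge in the same way, and now the environment wins the challenge iff
$h\leq w\leq\lambda h$. Otherwise the controller resets $z$ to $0$, and $z$
becomes a clock again, giving $(A,h)$. A value $w$ that passes both challenges
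exists iff $h/\lambda\leq g\leq\lambda h$.
\end{description}
The rate interval of a variable changes only when it is reset, so the game is
initialized.

If $g\in Z$ in the least solution, the environment wins from $(Z,g)$ by
induction on a derivation. If $g\notin Z$, then $g$ does not belong to the
right-hand side of any rule for $Z$. Whatever the environment does, the
controller can then stop it at a guard that it cannot meet, or move to a
position $(Z',g')$ with $g'\notin Z'$. So $\bad$ is never reached. \qed
\end{proof}

The operator $D_\lambda$ is the only one that can create new denominators, but it
turns points into intervals. The next lemma recovers exact points. One interval
bounds the new number from below, and subtracting another interval from an
earlier point bounds it from above. Put
\[
\gamma=7/5,\qquad t_n=\gamma^{-n},\qquad C=\gamma^7>10 .
\]

\begin{lemma}\label{lem:seeds}
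There is a system, using only operators $D_\lambda$ with $\lambda\leq7/5$, whose
least solution includes the following sets, for each $i\in\mathbb Z/14\mathbb Z$:
\[
F_i=\{t_n\mid n\geq0,\ n\equiv i\!\!\pmod{14}\},\qquad
\Delta_i=\{(1-C^{-2})\,t\mid t\in F_i\}.
\]
\end{lemma}
\begin{proof}
Let $\lambda=\gamma^2/(\gamma^3-1)=245/218$. Take the rules
$F_i\supseteq\{t_i\}$ for $i=0,1,2$, and, for all $i$,
\begin{equation}\label{eq:seed}
F_i\supseteq D_\gamma(F_{i-1})\cap\bigl(F_{i-3}-D_\lambda(F_{i-2})\bigr).
\end{equation}
We have the exact values $\gamma^2=1.96$, $\gamma^3=2.744$ and
$\gamma^2/\lambda=1.744$, and also $\lambda\gamma^2<2.21$. For $n\geq3$,
\[
t_n=t_{n-1}/\gamma=t_{n-3}-t_{n-2}/\lambda .
\]
By induction, every $t_n$ is therefore derivable in the appropriate $F_i$.

Conversely, we show that the stated sets satisfy~\eqref{eq:seed}. Let $g$ belong
to its right-hand side. Then there are $n,m,k\equiv i\pmod{14}$, with $n\geq1$,
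and a number $h$ such that
\[
t_n\leq g\leq1.96\,t_n,\qquad g=2.744\,t_m-h,\qquad
1.744\,t_k\leq h\leq2.21\,t_k .
\]
Any two of $t_n,t_m,t_k$ are equal or differ by a factor of at least $C^2>100$.
If $k<m$, then $g<0$, which is impossible. So $k\geq m$, and
$0.5\,t_m\leq g\leq2.744\,t_m$. This forces $n=m$. If $k>m$, then $g>2.7\,t_n$,
which is also impossible. Hence $k=m=n$ and $g\leq(2.744-1.744)\,t_n=t_n$. Thus
$g=t_n\in F_i$.

Now let $\nu=\gamma(1-C^{-2})$, so that $1<\nu<\gamma$, and add the rules
\[
\Delta_i\supseteq(F_i-F_i)\cap D_\nu(F_{i+1}).
\]
The set $D_\nu(F_{i+1})$ is a union of intervals, one for each $t\in F_i$. The
interval for $t$ has right endpoint $(1-C^{-2})t$ and left endpoint above $t/2$.
A nonzero element of $F_i-F_i$ lies in $[(1-C^{-2})t',t')$ for some $t'\in F_i$.
It can lie in the interval for $t$ only if $t'=t$, and then it equals
$(1-C^{-2})t$. Conversely, $(1-C^{-2})t=t-C^{-2}t$ belongs to both sets. \qed
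\end{proof}

\paragraph{Proof of Theorem~\ref{thm:two}.}
Encode counter values $a,b\in\mathbb N$ by
\[
\code(a,b)=C^{-2a-2}+C^{-2b-1}.
\]
The set of all codes is $E=F_0+F_7$, since the sums that use $t_0=1$ exceed $1$
and are discarded.

Two sums of at most three powers of $C$ are equal only if they have the same
multiset of exponents. Indeed, after common terms are cancelled, the largest
remaining term would exceed the whole opposite side, because $C>3$. In
particular, $\code$ is injective. Moreover, $\code(a,b)-\code(a',b')\in\Delta_0$
says that, for some $n\geq0$,
\[
C^{-2a-2}+C^{-2b-1}+C^{-2n-2}=C^{-2a'-2}+C^{-2b'-1}+C^{-2n}.
\]
Comparing odd and even exponents separately, this holds iff $b'=b$ and
$a'=a+1=n$. In the same way, the difference of the two codes lies in $\Delta_7$
iff $a'=a$ and $b'=b+1$.

Given a two-counter machine, extend the system of Lemma~\ref{lem:seeds} with an
unknown $Z_q$ for each control state $q$. Add the rule $Z_q\supseteq E$ for the
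halting state. For each transition from $q$ to $q'$, add the rule
$Z_q\supseteq R$, where $R$ is given by the following table.
\[
\begin{array}{c|c|c|c}
 &\text{increment}&\text{decrement}&\text{zero test}\\ \hline
c_1\ &\ E\cap(Z_{q'}+\Delta_0)\ &\ E\cap(Z_{q'}-\Delta_0)\
 &\ Z_{q'}\cap(\{C^{-2}\}+F_7)\\
c_2\ &\ E\cap(Z_{q'}+\Delta_7)\ &\ E\cap(Z_{q'}-\Delta_7)\
 &\ Z_{q'}\cap(F_0+\{C^{-1}\})
\end{array}
\]
If $Z_{q'}$ is a set of codes, then $R$ is exactly the set of codes of its
predecessors under the transition. So, in the least solution, $Z_q$ consists of
the codes of the counter values with which the machine can halt from $q$. The
machine halts from its initial state $q_0$ iff $\code(0,0)\in Z_{q_0}$.
Lemma~\ref{lem:system} concludes the proof. \qed

\subsection{Previous Results}\label{sec:previous}

The main theorem of~\cite{HHM99} states that the winning states of an
initialized rectangular game with an LTL objective are computable. It is derived
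from the claim that game trace equivalence has finite index. In that model, as
we understand it, strategies are functions of the states visited, and the
trajectory is chosen against the controller.\footnote{Our account of the
definitions in~\cite{HHM99} is from memory. No proof in this paper depends on
it.} The games of Theorem~\ref{thm:drift} require nothing more, so the statement
cannot hold under this reading.

The failure of finiteness can be seen directly. Apply Lemma~\ref{lem:system} to
the two rules $Z\supseteq\{1\}$ and $Z\supseteq D_2(Z)$. From position $(Z,g)$,
the environment can force $\bad$ with at most $n+1$ visits to $l_Z$ iff
$g\geq2^{-n}$. For each $n$, this is an LTL objective over locations. So this
fixed game has infinitely many distinct winning regions, and no equivalence of
finite index preserves them all.

An argument based on traces does apply to controllers that cannot read the
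variables. The following consequence of~\cite{HKPV98} shows what remains true.

\begin{proposition}\label{prop:blind}
For turn-based rectangular games, it is decidable whether the controller has a
winning strategy that depends only on the sequence of transitions taken so far.
\end{proposition}
\begin{proof}
By~\cite{HKPV98}, from an initialized rectangular automaton one can construct a
timed automaton with the same finite timed words. Label each transition by its
own name. By~\cite{AD94}, the set $\mathcal L$ of transition sequences of finite
runs is then effectively regular. A strategy of the stated kind loses iff some
word of $\mathcal L$ agrees with it and ends in $\bad$. This is a finite safety
game on a deterministic automaton for $\mathcal L$. \qed
\end{proof}

The proposition also covers sensors with a fixed finite resolution, since the
transitions entering choice locations can be split along a grid. It does not
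extend to the state feedback considered in~\cite{WongToi,BFM}. In
Example~\ref{ex:commit} with $b>2a$, a controller that reads $z$ wins, whereas
every controller that ignores $z$ loses.

\section{Conclusions}\label{sec:conclusions}

For initialized rectangular automata, the boundary of decidability for
state-feedback synthesis lies strictly below the boundary for reachability. Once
clocks are available, any compact rate interval with two distinct nonzero
endpoints makes safety control undecidable. For all other compact intervals, the
fixpoint procedure is already a decision procedure. An exact algorithm for
plants with drifting clocks must therefore restrict something besides the rates,
such as the instants at which the controller acts~\cite{HK99} or the information
that it receives (Proposition~\ref{prop:blind}).

We leave open the least number of clocks for which Theorem~\ref{thm:drift}
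holds, and the classification of open and unbounded rate intervals.

\end{document}
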